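\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Links in the complex of weakly separated collections,\\ without tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximal weakly separated collections of $k$-element sets can be changed by local moves called mutations. Oh and Speyer showed that any two such collections in a positroid are joined by mutations which never disturb their common members. Their proof rests on the structure theory of plabic tilings. This note gives a short proof directly from the definitions. It uses no tilings, plabic graphs or plane topology, and it assumes no earlier theorem. The purity theorem follows as a corollary.
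\end{abstract}

\section{Introduction}

Let $0<k<n$, and place the elements of $[n]=\{1,\ldots,n\}$ in order around a circle. A \newword{crossing} of two sets $I,J\subseteq[n]$ consists of four elements which, going around the circle, lie alternately in $I\setminus J$ and in $J\setminus I$. Following Leclerc and Zelevinsky~\cite{LZ}, two $k$-element sets with no crossing are called \newword{weakly separated}. A \newword{weakly separated collection} is a family of pairwise weakly separated $k$-element subsets of $[n]$. The word \newword{maximal} always refers to inclusion.

Let $H$ have $k-2$ elements and let $a,b,c,d\notin H$ be cyclically ordered. Write $Hab$ for $H\cup\{a,b\}$, and so on. We call $Hab$, $Hbc$, $Hcd$, $Hda$ the \newword{sides}, and $Hac$, $Hbd$ the \newword{diagonals}, of a \newword{square}. Among these six sets, only the two diagonals have a crossing.

\begin{proposition}[\cite{Scott}, cf.~\cite{LZ}]\label{prop:mutation}
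If a maximal weakly separated collection contains the four sides and one diagonal of a square, then exchanging this diagonal for the other produces a maximal weakly separated collection.
\end{proposition}

This exchange is a \newword{mutation}. Danilov, Karzanov and Koshevoy~\cite{DKK1} used generalized tilings to prove \newword{purity}: all maximal collections have the same size. Oh, Postnikov and Speyer~\cite{OPS} proved purity and connectivity under mutation by means of the plabic graphs of~\cite{Post}. Another planar model is developed in~\cite{DKK3}. Our subject is the following refinement of connectivity, due to Oh and Speyer.

\begin{theorem}[\cite{OS}]\label{thm:uniform}
Any two maximal weakly separated collections $\C$ and $\C'$ are joined by a chain of mutations in which every collection contains $\C\cap\C'$.
\end{theorem}

Their full result, Theorem~\ref{thm:main} below, holds inside any positroid. The proof in~\cite{OS} is an induction on the area of the holes in a plabic tiling. It imports from \cite[Propositions 9.4, 9.8, 9.10 and Theorem 11.1]{OPS} the facts that this tiling embeds in the plane, that a Grassmann necklace traces a curve whose inside detects the positroid, and that a collection is maximal exactly when its tiling has no holes.

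We keep the final two-case induction of~\cite{OS} and remove the theory underneath it. For Theorem~\ref{thm:uniform}, that theory is replaced by two extremal arguments about signs on a circle, Lemmas~\ref{lem:apex} and~\ref{lem:open}. Positroids need only one more observation, Lemma~\ref{lem:positroid}. Everything we use is proved here, including Proposition~\ref{prop:mutation}.

\section{Notations}

Elements of $[n]$ are taken modulo $n$. The open and closed cyclic intervals from $a$ to $b$ are $(a,b)$ and $[a,b]$; by an \newword{interval} we mean a cyclic one, possibly empty or all of $[n]$. The linear order $i,i+1,\ldots,i-1$ is denoted $<_i$. For sets, $A<B$ means that each element of $A$ is smaller than each element of $B$.

We write $I\parallel J$ when $I$ and $J$ have no crossing, even if their sizes differ. (This is chord separation in the sense of~\cite{G}.) An interval has no crossing with any set, so every maximal weakly separated collection contains all intervals of size $k$.

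\section{Positroids}

We take the following definitions from~\cite{Post,OPS}. A sequence $\I=(I_1,\ldots,I_n)$ of $k$-element sets is a \newword{Grassmann necklace} if $I_i\setminus\{i\}\subseteq I_{i+1}$ for all $i$. Write $I\leq_i J$ if each initial segment of $<_i$ contains at least as many elements of $I$ as of $J$. The \newword{positroid} $\M_\I$ consists of the $k$-element sets $J$ with $I_i\leq_i J$ for all $i$. A weakly separated collection $\C$ is \newword{inside} $\M_\I$ if $\I\subseteq\C\subseteq\M_\I$. The full statement to be proved is:

\begin{theorem}[\cite{OS}]\label{thm:main}
Let $\C$ and $\C'$ be maximal among the weakly separated collections inside $\M_\I$, and let $\B\subseteq\C\cap\C'$. Then $\C$ and $\C'$ are joined by a chain of mutations in which every collection contains $\B$ and is maximal inside $\M_\I$.
\end{theorem}

\section{Signs, edges and apexes}

Given $S\subseteq T\subseteq[n]$, define the \newword{pluses} and \newword{minuses} of a set $J$ by
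$$J^+=J\setminus S,\qquad J^-=T\setminus J.$$
Say that $J$ is \newword{split} if $J^+$ and $J^-$ lie in disjoint intervals. We have
\begin{equation}\label{eq:between}
J\setminus W\subseteq J^+\quad\text{and}\quad W\setminus J\subseteq J^-\qquad\text{whenever } S\subseteq W\subseteq T,
\end{equation}
so a split set satisfies $J\parallel W$ for all such $W$.

List $J^+\cup J^-$ in the order $<_i$ and cut the list wherever the sign changes. The pieces are the \newword{runs} of $J$ at $i$, and their signs form the \newword{pattern} of $J$ at $i$. A split set has at most three runs.

\begin{lemma}\label{lem:split}
Let $X$, $Y$, $J$ be $k$-element sets, and suppose that the elements of $X\setminus Y$ and $Y\setminus X$ alternate around the circle. If $J\parallel X$ and $J\parallel Y$, then $J$ is split with respect to $S=X\cap Y$ and $T=X\cup Y$.
\end{lemma}

\begin{proof}
Call $h:\mathbb Z/n\to\mathbb Z$ unimodal if the places where $h(i)-h(i-1)$ is positive and the places where it is negative lie in disjoint intervals. Equivalently, every set $\{h\geq t\}$ is an interval. By hypothesis,
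$$f(i)=|J\cap[1,i]|-|X\cap[1,i]|\qquad\text{and}\qquad g(i)=|J\cap[1,i]|-|Y\cap[1,i]|$$
are unimodal. After possibly swapping $X$ and $Y$, alternation gives $g-f\in\{0,1\}$. Hence $\{f+g\geq2t\}=\{f\geq t\}$ and $\{f+g\geq2t-1\}=\{g\geq t\}$ for integers $t$. So $f+g$ is unimodal. It rises exactly on $J^+$ and falls exactly on $J^-$.
\end{proof}

An \newword{edge} of a collection is an ordered pair $(Sa,Sb)$ of distinct members, where $|S|=k-1$. Its \newword{apexes} are the following sets, whether or not they belong to the collection:
$$Sc\ \text{ for } c\in(a,b)\setminus S\quad(\text{\newword{white}}),\qquad\qquad Sab\setminus d\ \text{ for } d\in(b,a)\cap S\quad(\text{\newword{black}}).$$
An edge has at least one apex unless $S=(a,b)$. When $k=2$, maximal collections are triangulations of an $n$-gon. If $S=\{d\}$ with $d\in(b,a)$, the next lemma then says that the angle between two chords $da$ and $db$ is either subdivided by a chord $dc$ or closed off by the chord $ab$.

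\begin{lemma}\label{lem:apex}
Let $\C$ be a maximal weakly separated collection. If an edge of $\C$ has an apex, then it has an apex in $\C$.
\end{lemma}

\begin{proof}
Let the edge be $(Sa,Sb)$, and rotate the labels so that $n\in\{a,b\}$. Take signs with respect to $S$ and $T=Sab$. Every $J\in\C$ is split by Lemma~\ref{lem:split}, and has $n\in J^+\cup J^-$. The apexes are indexed by the nonempty set
$$E=\bigl((a,b)\setminus S\bigr)\cup\bigl((b,a)\cap S\bigr).$$
Say that $J$ \newword{blocks} $u\in E$ if $u\notin J^+\cup J^-$ and the pattern of $J$ at $u$ is ${+}{-}{+}$ when $u\notin S$, or ${-}{+}{-}$ when $u\in S$. Complementing all sets and swapping the names $a$, $b$ exchanges pluses with minuses, while preserving $E$ and blocking. So the two kinds of elements of $E$ play symmetric roles.

Each $J\in\C$ satisfies $J\parallel S$ and $J\parallel T$. A crossing of $J$ with the apex indexed by $u$ must therefore use $u$, and its other three elements show that $J$ blocks $u$. Suppose that $\C$ contains no apex. By maximality, every $u\in E$ is then blocked by some member of $\C$. List $\C$ in weakly increasing order of the weight
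$$\omega(J)=\sum_{i\in J^+\cup J^-}(1-2^{-i}),$$
which compares the sets $J^+\cup J^-$ first by size and then lexicographically. Let $J_u$ be the last member of the list that blocks $u$.

Call a nonempty set $U\subseteq E$ \newword{closed} if, for each $u\in U$, one of the three runs of $J_u$ at $u$ is contained in $U$. We reach a contradiction by showing that $E$ is closed, and that every closed set contains a smaller one.

\medskip
\textbf{Step 1:} \emph{$E$ is closed.} By symmetry, take $u\in(a,b)\setminus S$. If neither plus run of $J_u$ at $u$ lies in $E$, then both meet $[b,a]$. The minus run lies between them, and hence in $(b,a)\cap T\subseteq E$.

\medskip
\textbf{Step 2:} \emph{Shrinking a closed set $U$.} Choose $u\in U$ so that $J=J_u$ is as early in the list as possible, and let $Z\subseteq U$ be a run of $J$ at $u$. Since $u\notin Z$, it suffices to show that $Z$ is closed.

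Let $v\in Z$ and $K=J_v$. As $J$ does not block $v$, the set $K$ comes strictly after $J$. Thus $\omega(K)\geq\omega(J)$, and $K$ does not block $u$. By symmetry assume $v\notin S$, so that $Z\subseteq J^+$ and $v\in J\setminus K$. Let $P$ be the shortest interval containing $K^+$ and missing $K^-$. Then $v\in P$, and the plus runs of $K$ at $v$ are the parts of $K^+$ on the two sides of $v$ in $P$. We claim:
\begin{equation}\label{eq:Q}
\text{if an interval $Q$ with $v\in Q\subseteq P$ misses $K\setminus J$, then $Q\cap K^+\subseteq Z$.}
\end{equation}
Certainly $Q\cap K^+\subseteq J^+$. This is enough if $u\in S$, for then $Z=J^+$. If $u\notin S$, then $u\notin Q$: otherwise $u\notin J$ would give $u\in P\setminus K$, and $K$ would block $u$. Also $Q$ misses $J^-$, because $J^-\subseteq K^-\cup(K\setminus J)$. So $Q$ meets only one run of $J$ at $u$, namely $Z$. This proves~\eqref{eq:Q}.

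Suppose that neither plus run of $K$ at $v$ lies in $Z$. By~\eqref{eq:Q}, there are elements of $K\setminus J$ on both sides of $v$ in $P$. Let $x$ and $y$ be the nearest ones, with $v\in(x,y)\subseteq P$. Since $n\in K^+\cup K^-$ and $n\notin Z$, applying~\eqref{eq:Q} to $(x,y)$ gives $n\notin(x,y)$. Since $J\parallel K$, we have
$$J\setminus K\subseteq(x,y).$$
In particular $J\setminus K$ misses $K^-$, so $J\cap T\subseteq K\cap T$. If this inclusion is strict, then $|K^-|<|J^-|$ and $|K^+|\leq|J^+|$, so $\omega(K)<\omega(J)$. If it is an equality, then $x\neq n$, so $x<J\setminus K$ and
$$\omega(J)-\omega(K)=\sum_{i\in K\setminus J}2^{-i}-\sum_{i\in J\setminus K}2^{-i}>0.$$
Both cases contradict $\omega(K)\geq\omega(J)$. Hence $Z$ is closed.
\end{proof}

The next lemma supplies an edge to which Lemma~\ref{lem:apex} can usefully be applied.

\begin{lemma}\label{lem:open}
Let $\B$ be a weakly separated collection which contains all intervals of size $k$ and is not maximal. Then some edge of $\B$ has an apex, but has no apex in $\B$.
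\end{lemma}

\begin{proof}
Take $J\notin\B$ weakly separated from all members of $\B$, and rotate so that $n\notin J$. Call an edge $(Sa,Sb)$ of $\B$ \newword{admissible} if
$$b\notin J\qquad\text{and}\qquad Sa\setminus J<J\setminus Sa<b.$$
Both differences are nonempty, since $J\notin\B$. One admissible edge is given by $S=\{1,\ldots,k-1\}$, $a=k$, $b=n$. Every admissible edge satisfies
\begin{equation}\label{eq:adm}
S\setminus J<J\setminus S<b\qquad\text{and}\qquad a<b.
\end{equation}
This is immediate if $a\notin J$. If $a\in J$, take $s=\max(S\setminus J)$ and $y\in J\setminus Sa$. Then $s<a<b$, as otherwise $s,y,b,a$ would be a crossing of $Sb$ and $J$; and~\eqref{eq:adm} follows.

Choose an admissible edge maximizing $\Phi=2\sum_{s\in S}s+a-b$. It has an apex, since $Sa=\{a,\ldots,b-1\}$ would leave no room for $J\setminus Sa$ between $Sa\setminus J$ and $b$.

Suppose that a black apex $Sab\setminus d$ is in $\B$. With $S'=Sa\setminus d$, the edge $(S'd,S'b)=(Sa,\,Sab\setminus d)$ is admissible. So $d<b$ by~\eqref{eq:adm}, and $d\in(b,a)$ forces $d<a$. Passing to this edge raises $\Phi$ by $a-d$, a contradiction.

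Suppose that a white apex $Sc$ is in $\B$, so $a<c<b$. The edges $(Sa,Sc)$ and $(Sc,Sb)$ have larger $\Phi$, so neither is admissible. For the first, this means that some $y\in J\setminus Sa$ has $y\geq c$. For the second, by~\eqref{eq:adm}, it means that $c\notin J$ and some $x\in J\setminus S$ has $x<c$. Now $|J\setminus S|\geq2$, so there is an $s\in S\setminus J$. Then $s<x<c<y$ is a crossing of $Sc$ and $J$, again a contradiction.
\end{proof}

\section{Two lemmas regarding mutations}

The forward implication below is \cite[Lemma 5.1]{OS}, and the converse is the substance of Proposition~\ref{prop:mutation}. Both come quickly from Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:square}
Fix a square, and let $J$ be a $k$-element set other than its diagonals. Then $J$ is weakly separated from both diagonals if and only if it is weakly separated from all four sides.
\end{lemma}

\begin{proof}
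For the forward implication, apply Lemma~\ref{lem:split} to $Hac$ and $Hbd$, and use~\eqref{eq:between}.

For the converse, do the same with pairs of adjacent sides. This shows that $J$ has no crossing with $Habd$, $Hd$, $Hbcd$ or $Hb$. These sets differ from $Hbd$ only at $a$, $b$, $c$, $d$ respectively, so the only possible crossing of $J$ and $Hbd$ is $a,b,c,d$. If this is a crossing, then $J$ and $Hbd$ differ nowhere else, since a fifth element could replace one of its two neighbors in the crossing. That would force $J=Hac$. So $J\parallel Hbd$, and likewise $J\parallel Hac$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mutation}]
By Lemma~\ref{lem:square}, the new collection is weakly separated. A set that could be added to it is not a diagonal, so by the same lemma it could have been added to the old collection.
\end{proof}

The same proof shows that an exchange of diagonals between two collections inside $\M_\I$, both containing the four sides, preserves maximality inside $\M_\I$.

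\begin{lemma}\label{lem:positroid}
Suppose that both diagonals of a square are weakly separated from every member of a Grassmann necklace $\I$. If one diagonal lies in $\M_\I$, then so do the other diagonal and the four sides.
\end{lemma}

\begin{proof}
Say $J=Hac\in\M_\I$, and take signs with respect to $H\subseteq Habcd$. Each $I_i$ is split by Lemma~\ref{lem:split}. Let $p_i$ be the pattern of $I_i$ at $i$. It is enough to show that every $p_i$ is ${+}{-}$, for then~\eqref{eq:between} gives $I_i\leq_i W$ for all six sets $W$ of the square.

We have $I_i\leq_iJ$, and $I_i\neq J$ because $I_i\parallel Hbd$. So there are $y_i\in I_i\setminus J$ and $z_i\in J\setminus I_i$ with $y_i<_iz_i$. These are a plus and a minus of $I_i$. Hence $p_i$ is ${+}{-}$ or ${-}{+}{-}$ or ${+}{-}{+}$.

Suppose that $p_{i+1}$ is ${-}{+}{-}$, and let $x$ be in the first run. Away from $i$, the orders $<_i$ and $<_{i+1}$ agree, and $I_i$ arises from $I_{i+1}$ by deleting at most one element. So away from $i$, passing to $I_i$ keeps every minus, creates no plus, and loses at most one plus.
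\begin{itemize}
\item If $i\in J$, then $y_i\neq i$. So $y_i$ is also a plus of $I_{i+1}$, and $x<_iy_i<_iz_i$.
\item If $i\notin J$, then $z_{i+1}\neq i$. Since $|H|=k-2$, the set $I_{i+1}$ has at least two pluses. One of them, $y$, is a plus of $I_i$, and $x<_iy<_iz_{i+1}$.
\end{itemize}
In both cases $p_i$ is ${-}{+}{-}$. Going around the circle, every pattern is ${-}{+}{-}$. But $a\in J$ and $I_a\leq_aJ$ give $a\in I_a$, so $p_a$ begins with a plus. This excludes ${-}{+}{-}$.

Reversing the circle and complementing all sets turns this argument into one excluding ${+}{-}{+}$. Namely, that pattern passes from $p_i$ to $p_{i+1}$, whereas $b\notin J$ gives $b\notin I_{b+1}$, so that $p_{b+1}$ ends with a minus.
\end{proof}

\section{Main result}

We first treat all $k$-element sets, by the induction of~\cite{OS} with cardinality in place of area. We then restrict the resulting chain to a positroid.

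\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put $\B=\C\cap\C'$ and use downward induction on $|\B|$. We may assume $\C\neq\C'$. Then Lemma~\ref{lem:open} gives an edge of $\B$ which has an apex, but none in $\B$. By Lemma~\ref{lem:apex}, this edge has apexes $X\in\C$ and $X'\in\C'$. We construct maximal collections $\D\supseteq\B\cup\{X\}$ and $\D'\supseteq\B\cup\{X'\}$ which are equal or differ by one mutation.

\textbf{Case 1:} $X\parallel X'$. Let $\D=\D'$ be any maximal extension of $\B\cup\{X,X'\}$.

\textbf{Case 2:} $X$ and $X'$ have a crossing. Apexes of the same color differ by at most one exchange of elements, so we may assume $X=Sc$ and $X'=Sab\setminus d$. Here $a,c,b,d$ are cyclically ordered. With $H=S\setminus d$, the sets $X=Hcd$ and $X'=Hab$ are thus the diagonals of a square. By Lemma~\ref{lem:square}, adding its four sides to $\B\cup\{X\}$ gives a weakly separated collection. Let $\D$ be a maximal extension of it, and obtain $\D'$ by mutating $X$ to $X'$.

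Both $\C\cap\D$ and $\D'\cap\C'$ strictly contain $\B$. By induction, there are chains of mutations from $\C$ to $\D$ and from $\D'$ to $\C'$ which keep $\B$ throughout. Join them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $\C$ and $\C'$ to maximal weakly separated collections $\D$ and $\D'$. Then $\D\cap\M_\I=\C$ and $\D'\cap\M_\I=\C'$. Theorem~\ref{thm:uniform} joins $\D$ to $\D'$ through collections containing $\B\cup\I$. Intersect each of these with $\M_\I$.

At each mutation, both diagonals are weakly separated from all members of $\I$, so Lemma~\ref{lem:positroid} applies. Either neither diagonal is in $\M_\I$, and the intersection does not change, or the whole square is in $\M_\I$, and the intersection undergoes the same mutation. Deleting repetitions leaves a chain of mutations from $\C$ to $\C'$ inside $\M_\I$ which keeps $\B$. Its members are maximal inside $\M_\I$ by the remark following the proof of Proposition~\ref{prop:mutation}.
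\end{proof}

\section{Implications of the main result}

Purity was not used above, and mutations preserve cardinality. So we recover the following result of~\cite{OPS}, due to~\cite{DKK1} when $\M_\I$ contains all $k$-element sets.

\begin{corollary}\label{cor:pure}
All maximal weakly separated collections inside $\M_\I$ have the same size.
\end{corollary}

These collections are the facets of a simplicial complex, called in~\cite{OS} the \newword{plabic complex} of $\M_\I$.

\begin{corollary}[\cite{OS}]
The plabic complex is a pseudomanifold with boundary: it is pure, it is connected in codimension one, and no face of codimension one lies in three facets.
\end{corollary}

\begin{proof}
The first two properties follow from Corollary~\ref{cor:pure} and Theorem~\ref{thm:main}. Suppose that a face $\B$ of codimension one lies in more than one facet. By Theorem~\ref{thm:main}, two of these facets, $\B\cup\{X\}$ and $\B\cup\{X'\}$, differ by a mutation, whose four sides lie in $\B$. For a third facet $\B\cup\{Y\}$, Lemma~\ref{lem:square} would give $Y\parallel X$, contradicting maximality.
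\end{proof}

\section{Acknowledgments}

Theorems~\ref{thm:uniform} and~\ref{thm:main} are due to Oh and Speyer, as is the idea of comparing the triangles that two maximal collections place on a common edge. Apexes are the third vertices of the white and black triangles of~\cite{OPS}, and Lemmas~\ref{lem:apex} and~\ref{lem:open} are local forms of the characterization of maximality given there. Deriving a statement for positroids from the case of all $k$-element sets has a precedent in~\cite{DKK2}, where this is done for purity. The contribution of this note is the direct proofs of the lemmas.

\end{document}
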